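\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[subsection]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\A}{\mathbf A}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\gm}{\mathbf G_{\mathrm m}}
\newcommand{\an}{^{\mathrm{an}}}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\val}[1]{\lvert#1\rvert_\flat}
\newcommand{\dd}{\mathrm d}
\newcommand{\dLog}{\mathrm{dLog}}
\newcommand{\dArg}{\mathrm{dArg}\,}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\Vol}{Vol}
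\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Non-archimedean integrals as improper complex integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ducros, Hrushovski and Loeser that compares archimedean and non-archimedean forms, and their integrals, over Robinson's field $C$. We show that the Chambert-Loir--Ducros integral over a compact polyhedral domain $W$ is the limit of the archimedean integrals over the semi-algebraic subsets of $W(C)$. The comparison takes place in a single tropical chart. It consists of a count of sheets and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Chambert-Loir and Ducros \cite{CLD} used the superforms of Lagerberg \cite{Lag} to define $(p,q)$-forms on Berkovich spaces and to integrate those of top degree. Ducros, Hrushovski and Loeser \cite{DHL} then showed that these integrals are limits of complex ones. They work over a field $C$, going back to Robinson \cite{Rob}, whose elements are classes of functions of a small complex parameter $t$. This field has a non-standard archimedean absolute value $\abs\cdot$, and a non-archimedean one $\val\cdot$ which records the order of growth in $t$. The purpose of this paper is to give a shorter proof of the whole of their main result, \cite[Theorem 8.1]{DHL}.

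Several related limit theorems are known. Boucksom and Jonsson \cite{BJ} treat volume forms, and Favre \cite{Fav} Monge--Amp\`ere measures, on the hybrid space of a meromorphic degeneration; see \cite{Bou} for a survey. Mikami \cite{Mik} uses resolution of singularities to prove a variant of the result of \cite{DHL} for semi-algebraic chains in a fixed complex variety. Babaee \cite{Bab} obtains tropical currents as limits of integration currents on a complex torus. We know of no proof of the theorem of \cite{DHL} itself other than the original one.

\subsection{}
The method can be seen on an example. Write $\Log=-\log/\log\abs t$ and $\dArg z=\dd\arg z/2\pi$. Put $w=2+z$ and consider the form
\[\omega=\dLog\abs{zw}\wedge\dArg z .\]
Its non-archimedean counterpart has integral $1$ on the domain
\[W=\{\val t^2\leq\val z\leq\val t,\ \val w=1\},\]
which is an annulus, the last condition being automatic. The same conditions with $\abs\cdot$ in place of $\val\cdot$ define the empty set. For this reason the theorem of \cite{DHL} relaxes each archimedean condition by a factor $\abs t^{\pm\epsilon}$ and lets $\epsilon$ tend to $0$.

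We shall instead stay \emph{inside} $W$. The set $W(C)$ is not semi-algebraic, but it contains the semi-algebraic annulus $G=\{\abs t^2\leq\abs z\leq\abs t\}$. The positive form $\mu_z=\dLog\abs z\wedge\dArg z$ has mass $1$ on $G$. The analogous form $\mu_w$ has infinitesimal mass there, because $\Log\abs w$ is infinitesimal. Since $\abs{\omega-\mu_z}\leq\sqrt{\mu_z\mu_w}$, the integral $\int_G\omega$ is infinitely close to $1$. Finally, $\Log\abs z$ is infinitely close to $-2$ or $-1$ on $W(C)\setminus G$, so enlarging $G$ within $W(C)$ changes the integral only by an infinitesimal.

\subsection{}
Let $X$ be a smooth $C$-scheme of pure dimension $n$. The theorem of \cite{DHL}, restated below as Theorem \ref{main}, provides a morphism $\omega\mapsto\omega_\flat$ from a complex of forms on $X(C)$ to a complex of forms on $X\an$, and asserts that it respects supports and integrals. We derive its limit formulas from the following statement (Proposition \ref{improper}), in which $\std$ denotes the standard part.

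\begin{prop}
Let $\omega$ be of type $(n,n)$ and let $W$ be a compact polyhedral domain of $X\an$. Then
\[\int_W\omega_\flat=\lim_E\,\std\int_E\omega,\qquad
\int_W\val{\omega_\flat}=\lim_E\,\std\int_E\abs\omega,\]
where $E$ runs through the directed set of semi-algebraic subsets of $W(C)$.
\end{prop}

\subsection{}
This formulation makes the proof short for three reasons.

First, the set $W(C)$ does not depend on the inequalities chosen to describe $W$, whereas its $\epsilon$-thickenings do. Much of \cite[\S9]{DHL} compares thickenings under subdivisions, coordinate changes and unions, and bounds the mass between two of them by means of the piecewise-linear structure of skeleta. Here thickenings enter the argument only in its last step, and skeleta are not needed.

Second, both sides ignore proper subvarieties. We can therefore compute on one dense very affine open subset, and no local comparisons have to be glued.

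Third, the computation above a cube (Lemma \ref{cube}) shows directly that $\omega_\flat$ is well defined. We use neither currents nor approximation of analytic functions.

Several ideas are borrowed. From \cite{DHL} come the bound for a mass by the volume of a logarithmic image, the use of monomial coordinates adapted to a cell, and the observation that the degree in the non-archimedean integral counts $C$-points in a fiber (9.1.2 and 9.1.11 there). So does the use of Hensel's lemma to compare liftings. Computing a non-archimedean integral in one very affine chart is the approach of Gubler \cite{Gub}. Controlling mixed terms by the Cauchy--Schwarz inequality is classical for positive currents \cite[III.1]{Dem}; compare also \cite{Lag}.

We take definitions from \cite{DHL}, but none of its results. In particular, the properties of the archimedean integral that we need are proved in Section \ref{sec-int}. Apart from basic semi-algebraic geometry \cite{BCR} and Berkovich geometry \cite{Ber}, we use the Bieri--Groves theorem and the formula for the non-archimedean integral, both stated in \ref{cells}.

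\section{The general framework}

\subsection{The field $C$}\label{field}
Fix a non-principal ultrafilter on $\C$ converging to $0$. Let ${}^*\R\subset{}^*\C$ be the corresponding ultrapowers, and let $t$ be the class of the identity function. An element $a\in{}^*\C$ is \emph{$t$-bounded} if $\abs a\leq\abs t^{k}$ for some $k\in\Z$, and \emph{$t$-negligible} if this holds for all $k$. The $t$-bounded elements form a valuation ring $A$, which is henselian because ${}^*\C$ is algebraically closed. Its maximal ideal consists of the $t$-negligible elements. Its residue field is $C=R(i)$, where the image $R$ of $A\cap{}^*\R$ is real closed. We write $a\mapsto[a]$ for reduction.

``Real number'' always means an element of $\R$. An element of $C$ is \emph{bounded} if its absolute value is less than some real number, and \emph{negligible} if it is less than every positive one. A bounded element $a$ differs by a negligible one from a unique complex number $\std a$. The ultrapowers are $\aleph_1$-saturated, so \emph{countably many negligible elements of $R$ always have a negligible upper bound}.

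Let $\phi$ be smooth near $v\in\R^m$ and let $a\in R^m$ have standard part $v$. Applying $\phi$ to a representative of $a$ defines an element $\phi(a)$ with standard part $\phi(v)$. The logarithm on $R_{>0}$ is likewise defined on representatives. Put $\lambda=-\log\abs t$ and $\Log=\log/\lambda$. Then $\Log$ is an increasing isomorphism from $R_{>0}$ onto the group of bounded elements of $R$.

Fix a real number $\lambda_\flat>0$ and put $\Log_\flat=\log/\lambda_\flat$. The formula $\Log_\flat\val a=\std\Log\abs a$ defines a non-archimedean absolute value on $C$, for which $C$ is complete \cite{Lux}. All logarithms send $0$ to $-\infty$. We set $\std a=-\infty$ if $a$ is $-\infty$ or is negative and unbounded.

\subsection{Varieties}
Schemes are separated and of finite type. All our definitions and statements can be treated one connected component at a time. So we let $U$ denote a smooth \emph{irreducible} $C$-scheme of dimension $n$.

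The set $U(C)$ is a semi-algebraic space of dimension $2n$ over $R$. A semi-algebraic subset is \emph{thin} if it has dimension $<2n$. It is \emph{definably compact} if every semi-algebraic curve in it has a limit in it; in an affine space this means closed and bounded.

The set $U(C)$ is also a dense subset of the Berkovich space $U\an$. For $W\subset U\an$ we put $W(C)=W\cap U(C)$. A tuple $g$ of regular functions defines a map $L_g=\Log\abs g$ on $U(C)$ and a continuous map $\trop_g=\Log_\flat\val g$ on $U\an$. We shall constantly use the relation
\begin{equation}\label{eq-std}
\trop_g=\std\circ L_g\quad\text{on }U(C).
\end{equation}

\begin{lemm}\label{compact}
A semi-algebraic set $E\subset U(C)$ lies in a definably compact subset of $U(C)$ if and only if it lies in a compact subset of $U\an$.
\end{lemm}

\begin{proof}
Take a finite affine cover $(U_i)$ of $U$ and generators $u_{ij}$ of each $\mathscr O(U_i)$. For real $r$ put
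\begin{align*}
Z^r&=\bigcup\nolimits_i\{x\in U_i(C):L_{u_{ij}}(x)\leq r\text{ for all }j\},\\
W^r&=\bigcup\nolimits_i\{x\in U_i\an:\trop_{u_{ij}}(x)\leq r\text{ for all }j\}.
\end{align*}
Then $Z^r$ is definably compact, $W^r$ is compact, and $Z^r\subset W^r(C)\subset Z^{r+1}$. Every compact set lies in some $W^r$. It remains to see that a definably compact set $Z$ lies in some $Z^r$. The open sets $O_s=\bigcup_i\{\max_j\abs{u_{ij}}<s\}$ increase with $s\in R_{>0}$ and cover $U(C)$. If none contained $Z$, there would be a semi-algebraic curve $s\mapsto x(s)\in Z\setminus O_s$. Its limit at $+\infty$ would belong to no $O_s$, which is absurd.
\end{proof}

Such a set $E$ will be called \emph{relatively compact in $U$}. The proof shows that it can be cut into finitely many pieces, each relatively compact in a member of any given affine cover.

\subsection{Charts}\label{charts}
A \emph{chart} $(Y,f)$ is a non-empty open subscheme $Y\subset U$ with a closed immersion $f\colon Y\to\gm^m$. Finitely many charts have a common refinement: intersect the open sets and concatenate the tuples. Any non-zero rational function can be appended to $f$ after shrinking $Y$.

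\emph{Cubes} are compact, with sides of positive length parallel to the axes. If $Q\subset\R^m$ is a cube, $Q_R$ denotes the subset of $R^m$ defined by the same inequalities. The set $L_f\inv(Q_R)$ is definably compact.

Let $x\in U\an$. The sets $\trop_f\inv(Q)$, where $(Y,f)$ is a chart with $x\in Y\an$ and $Q$ is a cube centered at $\trop_f(x)$, form a basis of neighborhoods of $x$. Indeed, on an affine open set the topology is generated by conditions $\val h<r$ and $\val h>r$. A function $h$ vanishing at $x$ can be replaced by $h+c$, with $c$ a small non-zero constant, both in such a condition and in a system of generators of the algebra. One then inverts all the functions involved.

\section{The two complexes of forms}

\subsection{Pull-backs}\label{pullbacks}
A \emph{Lagerberg form} of type $(p,q)$ on an open set $O\subset\R^m$ is an expression
\[\xi=\sum_{\abs I=p,\ \abs J=q}\phi_{I,J}\,\dd'x_I\wedge\dd''x_J\]
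with smooth coefficients. We allow complex coefficients; all that follows applies equally to real ones. Let $f$ be an $m$-tuple of invertible functions on $U$ with $\trop_f(U\an)\subset O$. Put
\begin{align*}
f^*\xi&=\sum\phi_{I,J}(L_f)\;\dLog\abs{f_I}\wedge\dArg f_J,\\
f_\flat^*\xi&=\sum\phi_{I,J}(\trop_f)\;\dd'\Log_\flat\val{f_I}\wedge\dd''\log\val{f_J}.
\end{align*}
Multi-indices denote wedge products, and
\begin{equation}\label{eq-dlog}
\dLog\abs h=\frac1{2\lambda}\Bigl(\frac{\dd h}h+\frac{\dd\bar h}{\bar h}\Bigr),\qquad
\dArg h=\frac1{4\pi i}\Bigl(\frac{\dd h}h-\frac{\dd\bar h}{\bar h}\Bigr).
\end{equation}
Thus $f^*\xi$ is a $(p+q)$-form on $U(C)$, and $f^*_\flat\xi$ is a $(p,q)$-form on $U\an$ in the sense of \cite{CLD}. Both pull-backs respect sums and products.

A \emph{monomial change} replaces $f_i$ by $\abs t^{-c_i}\prod_jf_j^{a_{ij}}$, with $a\in\mathrm{GL}_m(\Z)$ and $c\in\R^m$. It composes both $L_f$ and $\trop_f$ with $x\mapsto ax+c$. If $\xi$ is transported by this affine map, both pull-backs are unchanged.

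\subsection{The complexes}\label{complexes}
We now allow the $f_i$ to vanish, as in \cite[\S\S4 and 6]{DHL}. In this paragraph, open subsets of $(\R\cup\{-\infty\})^m$ are required to be defined by $\Q$-linear inequalities. A function on such a set $O$ is \emph{reasonably smooth} if $O$ has a finite open cover on each member of which it is a smooth function of some coordinates that are finite there. It is \emph{$K$-vanishing} if it is zero on an open set containing all $x\in O$ such that $x_i=-\infty$ for some $i\in K$.

A \emph{presentation} $(f,\xi)$ on $U$ consists of a tuple $f$ of regular functions and an expression $\xi$ as above, in which each $\phi_{I,J}$ is reasonably smooth and $(I\cup J)$-vanishing on an open set containing $\trop_f(U\an)$. The two pull-backs still make sense, a term being zero wherever some $f_i$ with $i\in I\cup J$ vanishes.

On a smooth scheme $X$, the forms $f^*\xi$ and $f^*_\flat\xi$ of type $(p,q)$ constitute two presheaves for the Zariski topology. Their sheafifications are $\mathsf A^{p,q}$ and $\mathsf B^{p,q}$. The direct sums $\mathsf A^{\bullet,\bullet}$ and $\mathsf B^{\bullet,\bullet}$ are bi-graded algebras. The first has differentials $\dd$ and $\dd^\sharp$, where $\dd^\sharp$ is a constant multiple of $\dd^{\mathrm c}$. The second has differentials $\dd'$ and $\lambda_\flat\dd''$. They are given by
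\begin{equation}\label{eq-diff}
\begin{aligned}
\dd f^*\xi&=f^*\dd'\xi,&\qquad\dd^\sharp f^*\xi&=f^*\dd''\xi,\\
\dd'f^*_\flat\xi&=f^*_\flat\dd'\xi,&\lambda_\flat\dd''f^*_\flat\xi&=f^*_\flat\dd''\xi.
\end{aligned}
\end{equation}

\begin{rema}
We have made two conventions of \cite{DHL} explicit. The factor $\lambda_\flat$ in \eqref{eq-diff} is forced by the formula for $f^*_\flat\xi$; it equals $1$ when $\val t=e\inv$. Also, \cite[6.3.1]{DHL} asks that $O_R\supset L_f(U(C))$ and treats $O\supset\trop_f(U\an)$ as a consequence. The second condition is the stronger one, as $f=2$ and $O=(0,+\infty)$ show. It has to be imposed, since $f^*_\flat\xi$ is otherwise undefined.
\end{rema}

\begin{lemm}\label{local}
Let $(f,\xi)$ be a presentation on $U$. Each $x\in U\an$ has a basis of neighborhoods $\trop_h\inv(Q)$ as in \ref{charts} with the following property. There is a Lagerberg form $\zeta$, defined on the whole real vector space containing $Q$, such that $f_\flat^*\xi=h_\flat^*\zeta$ on this neighborhood and $f^*\xi=h^*\zeta$ at its $C$-points.
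\end{lemm}

\begin{proof}
Near $\trop_f(x)$, the expression $\xi$ involves only the coordinates $x_i$ with $f_i(x)\neq0$, and is smooth in them. Choose a small neighborhood whose chart $h$ includes these $f_i$, and multiply by a cut-off function to get $\zeta$. The equality at $C$-points follows from \eqref{eq-std}.
\end{proof}

\subsection{}\label{cover}
Let $\omega\in\mathsf A^{p,q}(U)$ and let $W\subset U\an$ be compact. Cover $W$ by finitely many open sets $\trop_{h_\nu}\inv(\mathring Q_\nu)$ provided by the lemma. By \eqref{eq-std}, the definably compact sets $Z_\nu=L_{h_\nu}\inv(Q_{\nu,R})$ cover $W(C)$, and $\omega=h_\nu^*\zeta_\nu$ on $Z_\nu$.

\section{Integrals of forms}\label{sec-int}

\subsection{The non-archimedean integral}\label{cells}
Let $(Y,f)$ be a chart. Our polyhedra are closed and have rational slopes. By the theorem of Bieri and Groves \cite{BG}, the set $T=\trop_f(Y\an)$ is the support of a finite polyhedral complex of pure dimension $n$. We call its $n$-dimensional polyhedra \emph{cells}.

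Let $\sigma$ be a cell, with relative interior $\mathring\sigma$. After a monomial change we have $\sigma\subset\R^n\times\{0\}$. We call such coordinates \emph{adapted}, view $\sigma$ in $\R^n$, and put $z=(f_1,\dots,f_n)$.

The map $z\colon Y\to\gm^n$ is finite \'etale outside the zero set of a non-zero Laurent polynomial. At each point of that set two monomials of the polynomial have the same norm, so its tropicalization lies in finitely many rational hyperplanes. We always subdivide $T$ so that these hyperplanes miss $\mathring\sigma$, a new cell keeping the adapted coordinates of the old one.

Let $D$ be the preimage of $\mathring\sigma$ in $(\gm^n)\an$; it is connected. The set $\mathring\sigma$ is open in $T$ and closed in $\mathring\sigma\times\R^{m-n}$. Hence $\trop_f\inv(\mathring\sigma)$ is open and closed in $z\inv(D)$, and
\begin{equation}\label{eq-cover}
z\colon\trop_f\inv(\mathring\sigma)\longrightarrow D
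\end{equation}
is finite \'etale of some constant degree $d_\sigma\geq1$. In particular, its fiber over each point of $D(C)$ consists of exactly $d_\sigma$ points of $Y(C)$.

Let $\xi$ be a Lagerberg $(n,n)$-form near $T$. In adapted coordinates, write its restriction to $\sigma$ as $\xi_\sigma\bigwedge_{j\leq n}(\dd'x_j\wedge\dd''x_j)$. Let $\eta$ be a smooth $(n,n)$-form on $U\an$ that equals $f^*_\flat\xi$ on $Y\an$. Let $W\subset U\an$ be a compact analytic domain such that $W\cap Y\an=\trop_f\inv(S)$, with $S$ a finite union of polyhedra. The integrals of $\eta$ and of its absolute value are
\begin{equation}\label{eq-CLD}
\int_W\eta=\sum_\sigma d_\sigma\int_{\sigma\cap S}\xi_\sigma\,\dd x,\qquad
\int_W\val\eta=\sum_\sigma d_\sigma\int_{\sigma\cap S}\abs{\xi_\sigma}\,\dd x<\infty.
\end{equation}
When $W\subset Y\an$, this is their definition by the canonical calibration; see \cite[\S\S2.4, 3.5, 3.7, 3.8]{CLD} and \cite[\S7]{Gub}. The general case reduces to this one. Indeed, the support of an $(n,n)$-form meets no proper Zariski-closed subset (\cite[\S3.2]{CLD}, \cite[\S5]{Gub}), so its intersection with $W$ is a compact subset of $Y\an$.

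\subsection{The archimedean integral}\label{defint}
Through the complex orientation, a $2n$-form has an absolute value, and real $2n$-forms can be compared pointwise. A \emph{density} on a chart $(Y,f)$ is a linear combination $\rho$ of forms $f^*\xi$ and $\abs{f^*\xi}$, with $\xi$ of type $(n,n)$.

Let $E$ be relatively compact in $Y$. Suppose that $Y$ has an \'etale map to $\A^n_C$ and is the reduction of a smooth affine $A$-scheme $\mathscr Y$. This holds Zariski-locally, as one sees by lifting standard \'etale equations. A lifting of $f$ gives a lifting $\tilde\rho$ of $\rho$, defined at all points of $\mathscr Y(A)$. Choose a semi-algebraic subset $\tilde E$ of $\mathscr Y({}^*\C)$, contained in $\mathscr Y(A)$, such that
\begin{equation}\label{eq-lift}
x\in\tilde E\iff[x]\in E
\end{equation}
for all $x\in\mathscr Y(A)$ with $[x]$ outside some thin set. To obtain one, describe $E$ by the signs of polynomials over $R$ that do not vanish identically on $Y(C)$, lift them, and intersect with a ball of radius $\abs t^{-k}$ for large $k$.

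The pair $(\tilde E,\tilde\rho)$ is the ultraproduct of pairs $(E_t,\rho_t)$ on ordinary complex manifolds. The family $(\int_{E_t}\rho_t)_t$ defines an element $\int_{\tilde E}\tilde\rho$ of ${}^*\C$, and one sets
\[\int_E\rho=\Bigl[\int_{\tilde E}\tilde\rho\Bigr].\]
In general one cuts $E$ into pieces of this kind and adds the results. By Lemma \ref{compact} and \ref{cover}, this defines $\int_E\omega$ and $\int_E\abs\omega$ for $\omega\in\mathsf A^{n,n}(U)$ and $E$ relatively compact in $U$. If $\omega$ vanishes outside $E$, these are also written as integrals over $U(C)$. This is the integral of \cite[\S5]{DHL}.

To study it we need one estimate. A property holds for \emph{generic} $y\in A^n$ if it holds whenever $[y]$ is outside some thin subset of $C^n$. A function on ${}^*\C^n$ is \emph{moderate} if it is an ultraproduct of Borel functions, takes its values in $A$, and vanishes outside $A^n$. We write $\dd y$ for Lebesgue measure.

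\begin{lemm}\label{generic}
The integral of a moderate function $F$ is $t$-bounded. If $F$ has values in ${}^*\R$ and $[F(y)]\geq0$ for generic $y$, then $[\int F\,\dd y]\geq0$.
\end{lemm}

\begin{proof}
By saturation there is a $t$-bounded $M$ such that $\abs F\leq M$ and $F=0$ outside $[-M,M]^{2n}$. This gives the first claim.

The exceptional thin set lies in the zero set of a polynomial over $R$ in $2n$ variables, of degree $e\geq1$. After a real rotation and a scaling, this polynomial is monic of degree $e$ in the last variable. Lift it to a polynomial $\Phi$ of the same shape, and let $k$ be a positive integer. Wherever $\abs\Phi\geq\abs t^{ke}$ we have $F\geq-\abs t^k$. On a line parallel to the last axis, a point with $\abs\Phi<\abs t^{ke}$ is within $\abs t^k$ of one of the $e$ complex roots, so these points form a set of length at most $2e\abs t^k$. By Fubini's theorem,
\[\int F\,\dd y\geq-(1+e)(2M)^{2n}\abs t^k.\]
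Since $k$ is arbitrary, the lemma follows.
\end{proof}

For an $n$-tuple $z$ of coordinates of a chart, put
\[\mu_z=\bigwedge\nolimits_{j\leq n}(\dLog\abs{z_j}\wedge\dArg z_j).\]
This density is non-negative. We let $\deg z$ be the cardinality of a general fiber of $z$, which is $0$ if $z$ is not dominant.

\begin{prop}\label{rules}
The integral of \ref{defint} is well defined and has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It is linear in $\rho$, additive in $E$, and zero if $E$ is thin.
\item If $\abs\rho\leq\rho'$ on $E$, then $\abs{\int_E\rho}\leq\int_E\rho'$.
\item Let $E$ be relatively compact in a chart and let $z$ be as above. If $\trop_z(E)$ lies in a compact set $\Gamma\subset\R^n$, then $\int_E\mu_z$ is bounded and $\std\int_E\mu_z\leq\deg z\cdot\Vol(\Gamma)$.
\item If moreover $z$ maps $E$ onto $\{y:\Log\abs y\in B_R\}$ for a cube $B\subset\R^n$, with all fibers of cardinality $d$, then $\int_E\mu_z=d\Vol(B)$.
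\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $Y$, $E$ and $\rho$ are lifted as in \ref{defint}. Let $w\colon Y\to\A^n_C$ be any morphism and let $\tilde w$ be a lifting. For generic $y$, the fiber $w\inv([y])$ consists of $\deg w$ points at which $w$ is \'etale, and it avoids the thin set of \eqref{eq-lift}. By Hensel's lemma, reduction is then a bijection
\begin{equation}\label{eq-hensel}
\tilde E\cap\tilde w\inv(y)\longrightarrow E\cap w\inv([y]).
\end{equation}

Take $w$ \'etale, and write $\rho=a\,w^*\dd y$ and $\tilde\rho=\tilde a\,\tilde w^*\dd y$. On $\mathscr Y(A)$ the function $\tilde a$ is $t$-bounded and reduces to $a$. The change of variables formula, applied for each $t$, gives $\int_{\tilde E}\tilde\rho=\int F\,\dd y$, where $F(y)$ is the sum of $\tilde a$ over the finite set $\tilde E\cap\tilde w\inv(y)$. The function $F$ is moderate, and \eqref{eq-hensel} gives
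\[[F(y)]=\sum_{x\in E,\ w(x)=[y]}a(x)\qquad\text{for generic }y.\]
No lifting appears on the right. Lemma \ref{generic} therefore shows that $\int_E\rho$ is defined, is independent of the liftings, and satisfies (i) and (ii).

If $E$ is relatively compact in a principal open subset of $Y$, a lifting of $E$ in the corresponding localization of $\mathscr Y$ also serves for $Y$. The intersection of two affine open sets is covered by sets that are principal in both. By additivity, neither the choice of $Y$ nor the cutting matters, and (i) and (ii) hold in general.

For (iii) and (iv), let $\mu$ be the Haar measure $\bigwedge_j(\dLog\abs{y_j}\wedge\dArg y_j)$. For each $t$ and each Borel set $O\subset\R^n$, it gives mass $\Vol(O)$ to $\{\Log\abs y\in O\}$. By change of variables, $\int_E\mu_z=[\int N\mu]$, where $N(y)$ counts the points over $y$ in the lifted pieces of $E$ at which $\tilde z$ is \'etale. The function $N\mu/\dd y$ is moderate, since $\tilde z$ takes unit values on $\mathscr Y(A)$. By \eqref{eq-hensel}, $N(y)$ is generically the cardinality of $E\cap z\inv([y])$.

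In case (iii) we get $N(y)\leq\deg z\cdot\mathbf 1_O(\Log\abs y)$ generically, for every bounded open set $O\supset\Gamma$. In case (iv) we get $N(y)=d\,\mathbf 1_B(\Log\abs y)$ generically. Lemma \ref{generic} concludes in both cases.
\end{proof}

\section{Pseudo-polyhedra}

\subsection{}\label{pseudo}
We recall the domains of integration of \cite[\S7]{DHL}. A \emph{pseudo-polyhedron} of $(R\cup\{-\infty\})^\ell$ is a finite union of sets $\prod_{i\in I}[-\infty,b_i]\times\Delta$. Here $\Delta$ is cut out in a box $\prod_{j\notin I}[a_j,b_j]$ by finitely many inequalities $\psi_k\leq c_k$, the $\psi_k$ are linear forms with rational coefficients, and all constants lie in $R$. It is \emph{bounded} if the $a_j$ and $b_j$ can be taken bounded. Real pseudo-polyhedra are defined in the same way over $\R$. In both cases we put $\Pi_a=\Pi+[-a,a]^\ell$ for $a\geq0$; this is again a pseudo-polyhedron.

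Let $g\colon U\to\A^\ell_C$ be a morphism and let $\Pi$ be bounded. The sets $L_g\inv(\Pi_{\Log u})$, for $u\geq1$ in $R$, form a semi-algebraic family, because $\Log$ turns monomial inequalities into linear ones. Let $\Lambda(g,\Pi)$ be the set of real $\epsilon>0$ such that $L_g\inv(\Pi_\epsilon)$ is definably compact. Let $\Theta(g)$ be the set of bounded $\Pi$ for which $\Lambda(g,\Pi)\neq\emptyset$.

\begin{lemm}\label{sandwich}
Let $\Pi\in\Theta(g)$. Then $P=\std(\Pi)$ is a real pseudo-polyhedron. For bounded $a\geq0$ in $R$ and real $\epsilon\geq0$, one has
\begin{align*}
L_g\inv(\Pi_a)&\subset\trop_g\inv(P_\epsilon)&&\text{if }\std a\leq\epsilon,\\
\trop_g\inv(P_\epsilon)(C)&\subset L_g\inv(\Pi_a)&&\text{if }\std a>\epsilon.
\end{align*}
The set $\trop_g\inv(P_\epsilon)$ is compact for all small $\epsilon\geq0$.
\end{lemm}

\begin{proof}
For the first claim it suffices to treat a non-empty factor $\Delta=\{\psi_k\leq c_k\}$, where we include the inequalities of the box. Those with unbounded $c_k$ are redundant, and we drop them. We claim that $\std(\Delta)=\{\psi_k\leq\std c_k\}$. One inclusion is clear. Conversely, let $v$ be a point of the right-hand side. Among the inequalities $\psi_k(e)\leq c_k-\psi_k(v)$, keep those whose right side is negligible. They have a common solution over $R$, since $\Delta\neq\emptyset$. By Fourier--Motzkin elimination they have one in the $\Q$-vector space of negligible elements. For this solution, $v+e\in\Delta$.

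The two inclusions follow from \eqref{eq-std}. Finally, let $\epsilon<\epsilon'<a$ with $a\in\Lambda(g,\Pi)$. The closed set $\trop_g\inv(P_\epsilon)$ lies in the interior of $\trop_g\inv(P_{\epsilon'})$. By density of $C$-points it lies in the closure of $L_g\inv(\Pi_a)$ in $U\an$, which is compact by Lemma \ref{compact}.
\end{proof}

\subsection{}\label{domains}
A \emph{polyhedral domain} of $U\an$ is a finite union $W$ of compact sets of the form $\trop_g\inv(P)$, where $g$ is defined on some open subscheme and $P$ is a real pseudo-polyhedron. It is a compact analytic domain. Every compact set lies in a polyhedral domain, for instance in one of the sets $W^r$ of Lemma \ref{compact}.

Suppose that a chart $(Y,f)$ lies in the domains of the tuples $g$, and that $f$ includes their non-zero components. Then $W\cap Y\an=\trop_f\inv(S)$ for a finite union of polyhedra $S\subset T$, so \eqref{eq-CLD} applies.

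\section{The main theorem: statement}

\begin{theo}[Ducros--Hrushovski--Loeser]\label{main}
Let $X$ be a smooth $C$-scheme of pure dimension $n$. Exactly one morphism $\omega\mapsto\omega_\flat$ of Zariski sheaves of bi-graded differential $\R$-algebras from $\mathsf A^{\bullet,\bullet}$ to $\mathsf B^{\bullet,\bullet}$ satisfies
\[(f^*\xi)_\flat=f^*_\flat\xi\]
for all presentations $(f,\xi)$ on open subschemes of $X$. For $U\subset X$ open and $\omega\in\mathsf A^{p,q}(U)$, the following hold, with $p=q=n$ in \textup{(2)--(4)}.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\omega$ vanishes outside a definably compact semi-algebraic subset of $U(C)$, then $\omega_\flat$ has compact support.

\item For $g\colon U\to\A^\ell_C$ and $\Pi\in\Theta(g)$, the integrals of $\abs\omega$ and of $\omega$ over $L_g\inv(\Pi)$ are bounded.

\item Consider finitely many open subschemes $V_i\subset U$, morphisms $g_i\colon V_i\to\A^{\ell_i}_C$ and pseudo-polyhedra $\Pi_i\in\Theta(g_i)$. Put
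\[E_a=\bigcup_iL_{g_i}\inv(\Pi_{i,a}),\qquad W=\bigcup_i\trop_{g_i}\inv(\std\Pi_i).\]
There is a positive negligible $\alpha\in R$ such that, as the real number $\epsilon\in\bigcap_i\Lambda(g_i,\Pi_i)$ tends to $0$,
\begin{align}
\std\int_{E_\epsilon}\omega&\longrightarrow\int_W\omega_\flat,\tag{a}\\
\std\int_{E_\epsilon}\abs\omega&\longrightarrow\int_W\val{\omega_\flat},\tag{b}\\
\std\int_{E_\epsilon\setminus E_\alpha}\abs\omega&\longrightarrow0.\tag{c}
\end{align}

\item Under the hypothesis of \textup{(1)}, the integral $\int_{U(C)}\abs\omega$ is bounded, and
\[\std\int_{U(C)}\omega=\int_{U\an}\omega_\flat,\qquad
\std\int_{U(C)}\abs\omega=\int_{U\an}\val{\omega_\flat}.\]
\end{enumerate}
\end{theo}

\section{Proof of the main theorem}

As before, we may assume that $U$ is irreducible.

\subsection{Integration above a cube}
Let $(Y,f)$ be a chart. For a set $K$ of $n$ indices, put $\theta_K=\bigwedge_{i\in K}\dd f_i/f_i$ and
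\[\mu_K=\mu_{f_K}=(4\pi\lambda)^{-n}\abs{\theta_K\wedge\bar\theta_K}.\]
Let $\abs I=\abs J=n$. By \eqref{eq-dlog}, the form $\dLog\abs{f_I}\wedge\dArg f_J$ is a sum of at most $4^n$ terms $\pm(8\pi i\lambda)^{-n}\theta_K\wedge\bar\theta_{K'}$ with $K\cup K'=I\cup J$. The $(n,0)$-covectors at a point form a line, so $\abs{\theta_K\wedge\bar\theta_{K'}}=(4\pi\lambda)^n\sqrt{\mu_K\mu_{K'}}$. Hence
\begin{equation}\label{eq-CS}
\bigl|\dLog\abs{f_I}\wedge\dArg f_J\bigr|\leq2^n\max_{K\cup K'=I\cup J}\sqrt{\mu_K\mu_{K'}}.
\end{equation}

Now take a cell $\sigma$ and adapted coordinates as in \ref{cells}. For an $n$-dimensional cube $B\subset\mathring\sigma$, put
\[G_B=\{x\in Y(C):\trop_f(x)\in B,\ L_z(x)\in B_R\}.\]
By \eqref{eq-std},
\begin{equation}\label{eq-GB}
\trop_f\inv(\mathring B)(C)\subset G_B\subset\trop_f\inv(B)(C).
\end{equation}
For small real $r>0$, the set $T$ meets $B\times[-r,r]^{m-n}$ only along $B$. It follows that $G_B=L_f\inv(B_R\times[-r,r]^{m-n})$. Thus $G_B$ is semi-algebraic and definably compact. If two cubes of $\mathring\sigma$ have disjoint interiors, the corresponding sets have thin intersection, since some $\abs{z_j}$ is constant on it.

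\begin{lemm}\label{cube}
For every Lagerberg $(n,n)$-form $\xi$ near $T$,
\[\std\int_{G_B}f^*\xi=d_\sigma\int_B\xi_\sigma\,\dd x,\qquad
\std\int_{G_B}\abs{f^*\xi}=d_\sigma\int_B\abs{\xi_\sigma}\,\dd x.\]
\end{lemm}

\begin{proof}
By \eqref{eq-cover}, the map $z$ is $d_\sigma$-to-one from $G_B$ onto $\{\Log\abs y\in B_R\}$. Let $\mu'$ be the sum of the $\mu_K$ for $K\neq\{1,\dots,n\}$. For each such $K$, the set $\trop_{f_K}(G_B)$ is a bounded subset of a coordinate hyperplane. Proposition \ref{rules} (iv) and (iii) therefore give
\begin{equation}\label{eq-masses}
\int_{G_B}\mu_z=d_\sigma\Vol(B),\qquad\std\int_{G_B}\mu'=0.
\end{equation}

Choose $b\in B$, and let $o_B$ be the oscillation of $\xi_\sigma$ on $B$. On $G_B$, the standard parts of the coefficients $\phi_{I,J}(L_f)$ are values of $\phi_{I,J}$ on $B$. Apply \eqref{eq-CS} to the terms with $I\cup J\neq\{1,\dots,n\}$. We obtain a real $M$ such that, for every real $s>0$, the following holds on $G_B$:
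\begin{align*}
\abs{f^*\xi-\xi_\sigma(b)\mu_z}
&\leq(o_B+s)\mu_z+M\sqrt{(\mu_z+\mu')\mu'}\\
&\leq(o_B+s)\mu_z+Ms(\mu_z+\mu')+Ms\inv\mu'.
\end{align*}
Integrate, take standard parts using \eqref{eq-masses}, and let $s$ tend to $0$. This gives
\[\std\int_{G_B}\abs{f^*\xi-\xi_\sigma(b)\mu_z}\leq o_B\,d_\sigma\Vol(B).\]
So the two left-hand sides in the lemma equal $d_\sigma\xi_\sigma(b)\Vol(B)$ and $d_\sigma\abs{\xi_\sigma(b)}\Vol(B)$, up to errors of at most $o_Bd_\sigma\Vol(B)$. Apply this to the cubes of finer and finer subdivisions of $B$ and add. The resulting Riemann sums converge to the right-hand sides.
\end{proof}

\begin{lemm}\label{vanish}
Let $(f,\xi)$ be a presentation of type $(p,q)$ on $U$, and let $\Omega\subset U\an$ be open. If $f^*\xi$ vanishes on $\Omega(C)$, then $f^*_\flat\xi$ vanishes on $\Omega$.
\end{lemm}

\begin{proof}
By Lemma \ref{local}, we may assume that $f$ is a chart and that $\Omega=\trop_f\inv(O)$ with $O$ open in $\R^m$. Since $T$ has pure dimension $n$, it suffices to show that $\xi$ restricts to zero on $\mathring\sigma\cap O$ for each cell $\sigma$. In adapted coordinates, this means that $\phi_{I,J}=0$ on $\mathring\sigma\cap O$ whenever $I,J\subset\{1,\dots,n\}$.

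Let $I'$ and $J'$ be the complements of $I$ and $J$ in $\{1,\dots,n\}$, and put $\zeta=\xi\wedge\dd'x_{I'}\wedge\dd''x_{J'}$. Then $\zeta_\sigma=\pm\phi_{I,J}$. For every cube $B\subset\mathring\sigma\cap O$, the form $f^*\zeta$ vanishes on $G_B\subset\Omega(C)$. Lemma \ref{cube} gives $d_\sigma\int_B\abs{\phi_{I,J}}\,\dd x=0$, and $d_\sigma\geq1$.
\end{proof}

\subsection{Construction of the morphism and proof of (1)}
Suppose that two presentations define the same archimedean form. Concatenate their tuples and apply Lemma \ref{vanish} to their difference, with $\Omega=U\an$. This shows that they define the same non-archimedean form. So $f^*\xi\mapsto f^*_\flat\xi$ is a morphism of presheaves in each bidegree. It respects products by \ref{pullbacks}, and differentials by \eqref{eq-diff}. Its sheafification is the required morphism, which is unique because every section locally has a presentation.

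Under the hypothesis of (1), Lemma \ref{compact} gives a compact set $W\subset U\an$ such that $\omega$ vanishes outside $W(C)$. By Lemma \ref{vanish}, applied Zariski-locally, $\omega_\flat$ vanishes outside $W$. This proves (1).

\subsection{Proof of (2)}\label{bound}
From now on $\omega\in\mathsf A^{n,n}(U)$. Let $W$ be any polyhedral domain, and cover $W(C)$ by finitely many sets $Z_\nu$ as in \ref{cover}. Choose one chart $(Y,f)$ which refines all the charts $h_\nu$ and satisfies
\[W\cap Y\an=\trop_f\inv(S),\qquad\omega|_Y=f^*\xi,\qquad\omega_\flat|_{Y\an}=f_\flat^*\xi.\]
The first condition is arranged by \ref{domains}. For the others, take a presentation of $\omega$ on some non-empty open set, and include its non-zero functions in $f$.

Let $p_K\colon\R^m\to\R^n$ be the coordinate projections. We claim that there is a real $M$ with the following property. For every semi-algebraic $E\subset W(C)$, the integral $\int_E\abs\omega$ is bounded, and
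\begin{equation}\label{eq-bound}
\std\int_E\abs\omega\leq M\sum_{\abs K=n}\Vol\Bigl([-M,M]^n\cap\overline{p_K(\trop_f(E\cap Y(C)))}\Bigr),
\end{equation}
where the bar denotes closure.

Indeed, the set $E\setminus Y(C)$ is thin and can be discarded. On $Z_\nu$ the coefficients of $\omega=h_\nu^*\zeta_\nu$ are bounded by a real constant. By \eqref{eq-CS}, $\abs\omega$ is at most a real multiple of $\sum_K\mu_K$ there, where $K$ runs through the $n$-element sets of indices belonging to $h_\nu$. For these $K$ the set $\trop_{f_K}(Z_\nu)$ is bounded. Proposition \ref{rules} (iii), applied to $E\cap Z_\nu$ in the chart $h_\nu$, now gives the claim.

Every relatively compact set lies in a polyhedral domain. Hence $\int_E\abs\omega$ and $\int_E\omega$ are bounded for all relatively compact $E$, which proves (2).

\begin{prop}\label{improper}
For every polyhedral domain $W$,
\[\int_W\omega_\flat=\lim_E\,\std\int_E\omega,\qquad
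\int_W\val{\omega_\flat}=\lim_E\,\std\int_E\abs\omega=\sup_E\,\std\int_E\abs\omega,\]
where $E$ runs through the semi-algebraic subsets of $W(C)$, directed by inclusion.
\end{prop}

\begin{proof}
Keep the chart of \ref{bound}. Subdivide $T$ so that $S$ is a union of cells and of polyhedra of smaller dimension. Write the interior of each cell in $S$, in its adapted coordinates, as a countable union of cubes with disjoint interiors. List all these cubes as $B_1,B_2,\dots$, and put
\[G_k=\bigcup_{j\leq k}G_{B_j}\subset W(C),\qquad S_k=S\setminus\bigcup_{j\leq k}\mathring B_j.\]
(If $S$ contains no cell, then $G_k=\emptyset$ and $S_k=S$.) The sets $G_{B_j}$ have thin pairwise intersections. By Lemma \ref{cube} and \eqref{eq-CLD},
\begin{equation}\label{eq-exhaust}
\std\int_{G_k}\omega\longrightarrow\int_W\omega_\flat,\qquad
\std\int_{G_k}\abs\omega\longrightarrow\int_W\val{\omega_\flat}.
\end{equation}

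Let $E$ be semi-algebraic with $G_k\subset E\subset W(C)$. By \eqref{eq-GB}, the map $\trop_f$ sends $(E\setminus G_k)\cap Y(C)$ into $S_k$. So \eqref{eq-bound} gives
\[\std\int_{E\setminus G_k}\abs\omega\leq M\sum_K\Vol\bigl([-M,M]^n\cap\overline{p_K(S_k)}\bigr).\]
The right-hand side does not depend on $E$, and it tends to $0$. To see this, fix $K$ and a polyhedron $\sigma$ of $S$. If $\dim p_K(\sigma)<n$, then $\sigma$ contributes nothing. Otherwise $\sigma$ is a cell and $p_K$ is an affine isomorphism on its span. The sets $[-M,M]^n\cap p_K(\sigma\cap S_k)$ are then compact and decrease to a null set.

Together with \eqref{eq-exhaust}, this proves both limit formulas. The second limit is a supremum because $\std\int_E\abs\omega$ increases with $E$.
\end{proof}

\subsection{Proof of (3)}
Put $W_\epsilon=\bigcup_i\trop_{g_i}\inv((\std\Pi_i)_\epsilon)$, so that $W_0=W$. By Lemma \ref{sandwich}, these are polyhedral domains for small real $\epsilon\geq0$. The same lemma gives
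\[E_\alpha\subset W(C)\subset E_\epsilon\subset W_\epsilon(C)\]
for every negligible $\alpha\geq0$ and every real $\epsilon>0$.

Every semi-algebraic set $G\subset W(C)$ lies in $E_\alpha$ for some positive negligible $\alpha$. Indeed, the set of $u\geq1$ in $R$ with $G\subset E_{\Log u}$ is semi-algebraic, and it contains $\abs t^{-\epsilon}$ for all real $\epsilon>0$. It therefore has an infimum $u_0\in R$, and $\alpha=\Log(2u_0)$ works.

By \ref{field}, one positive negligible $\alpha$ works for all the sets $G_k$ of the preceding proof. Then $G_k\subset E_\alpha\subset W(C)$ for every $k$, and that proof gives the equalities
\begin{equation}\label{eq-exact}
\std\int_{E_\alpha}\omega=\int_W\omega_\flat,\qquad
\std\int_{E_\alpha}\abs\omega=\int_W\val{\omega_\flat}.
\end{equation}
Proposition \ref{improper}, applied to $W_\epsilon$, now yields
\[0\leq\std\int_{E_\epsilon\setminus E_\alpha}\abs\omega\leq\int_{W_\epsilon}\val{\omega_\flat}-\int_W\val{\omega_\flat}.\]
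The $W_\epsilon$ decrease to $W$, and \eqref{eq-CLD} applies to all of them in a single chart. By dominated convergence the right-hand side tends to $0$. This is (c). Assertions (a) and (b) follow from (c) and \eqref{eq-exact}.

\subsection{End of the proof}
It remains to prove (4). Suppose that $\omega$ vanishes outside the definably compact set $Z$, and choose a polyhedral domain $W$ containing $Z$. The integral $\int_{U(C)}\abs\omega=\int_Z\abs\omega$ is bounded by \ref{bound}, and $\omega_\flat$ vanishes outside $W$ by Lemma \ref{vanish}. As soon as $E\supset Z$, the integrals over $E$ in Proposition \ref{improper} equal those over $U(C)$. That proposition therefore gives both equalities of (4).\qed

\end{document}
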